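\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\WK}{\mathbf{WK}^{\mathrm{e}}}
\newcommand{\BCA}{\mathsf{BCA}}
\newcommand{\NBCA}{\mathsf{NBCA}}
\newcommand{\JBA}{\mathsf{JBA}}
\newcommand{\PL}{\mathcal{P}_{\textit{\l}}}
\newcommand{\half}{\tfrac12}

\title{On the P\l onka sum representation of Bochvar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

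\begin{document}

\begin{abstract}
Bonzio and Pra Baldi represented Bochvar algebras by means of P\l onka sums of Boolean algebras. We give a short proof of their theorem directly from the axioms. An element of a Bochvar algebra is determined by where it is true and where it is defined, and in these two coordinates the algebra is the required sum. The proof uses neither P\l onka's decomposition theorem nor the generation of the quasivariety by its three-element member. We also prove the converse, under a necessary hypothesis which is missing from the published statement. Finally, we apply the coordinates to subquasivarieties and to amalgamation.
\end{abstract}

\maketitle

In Bochvar's logic \cite{Bochvar} a sentence may be true, false or meaningless. The \emph{internal} connectives $\neg,\land,\lor$ pass meaninglessness from a part to the whole, while the \emph{external} connectives $J_2,J_0,J_1$ report, classically, which of the three cases occurs. The corresponding algebras were axiomatized by Finn and Grigolia \cite{FG80,FG93}. They form the quasivariety $\BCA$ of Bochvar algebras, which algebraizes the logic \cite{Ignorance}.

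The structure of these algebras was described by Bonzio and Pra Baldi \cite[Thm.~3.15]{BP}. Their main theorem says that the internal reduct of a Bochvar algebra is a P\l onka sum of Boolean algebras, that $J_2$ identifies the fibers with distinct intervals of the lowest one, and that the reduct determines the whole algebra. The proof rests on two substantial results. One is the decomposition of involutive bisemilattices into P\l onka sums \cite{Plonka,PWK}, which supplies the fibers. The other is the generation of $\BCA$ by a three-element algebra, obtained from the completeness and algebraizability of the logic. It allows a series of lemmas on the fibers to be translated into quasi-identities and checked on truth tables.

Later work builds on this theorem. Bonzio, Paoli and Pra Baldi \cite{BPP} deduce from it that Bochvar algebras are categorically equivalent to \emph{Bochvar systems}, that is, Boolean algebras with a distinguished meet-subsemilattice containing $1$. In \cite{Twist} they announce that one of the two functors can also be described as a twist product. The theorem is also the starting point for the study of modal Bochvar algebras in \cite{BVZ}.

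Here we go in the opposite direction. We show from the axioms that every Bochvar algebra is an algebra of pairs over a Bochvar system, and then read off the decomposition. This takes two short lemmas, and nothing is assumed beyond elementary Boolean algebra. We claim no novelty for the algebra of pairs. It is the algebra attached to a Bochvar system in \cite{BPP,Twist}, written in the coordinates that Moisil used for three-valued \L ukasiewicz algebras (see \cite[Sec.~2]{KB}, and \cite{Kalman} for the related twist construction). The Boolean algebra of external elements, and identities equivalent to \eqref{eq:true} and \eqref{eq:def} below, also occur in the appendix of \cite{BP}, where they serve to compare two axiomatizations. Our contribution is the observation that these few computations already give the whole representation, including the existence of the P\l onka sum.

The paper has three sections. Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:main} we prove the representation theorem and its converse. The converse is false as stated in \cite[Thm.~3.17]{BP}: we give a counterexample and the exact condition that has to be added. Section~\ref{sec:app}, on which nothing else depends, recovers the lattice of subquasivarieties and the amalgamation property of $\BCA$. It also shows that, contrary to a claim in \cite{BP}, amalgamation fails in the subquasivariety $\NBCA$.

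\section{Bochvar algebras and direct systems}\label{sec:prelim}

We work with the definition of Finn and Grigolia, numbered as in \cite{BP}.

\begin{definition}\label{def:BCA}
An algebra $\A=\langle A,\lor,\land,\neg,J_0,J_1,J_2,0,1\rangle$ of type $\langle2,2,1,1,1,1,0,0\rangle$ is a \emph{Bochvar algebra} if the following hold, with indices ranging over $\{0,1,2\}$:
\begin{enumerate}[label=(B\arabic*),leftmargin=4em]
\item $x\lor x\approx x$;
\item $x\lor y\approx y\lor x$;
\item $(x\lor y)\lor z\approx x\lor(y\lor z)$;
\item $x\land(y\lor z)\approx(x\land y)\lor(x\land z)$;
\item $\neg\neg x\approx x$;
\item $\neg1\approx0$;
\item $\neg(x\lor y)\approx\neg x\land\neg y$;
\item $0\lor x\approx x$;
\item $J_2J_kx\approx J_kx$;
\item $J_0J_kx\approx\neg J_kx$;
\item $J_1J_kx\approx0$;
\item $J_k\neg x\approx J_{2-k}x$;
\item $J_ix\approx\neg(J_jx\lor J_kx)$, for $i,j,k$ pairwise distinct;
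\item $J_kx\lor\neg J_kx\approx1$;
\item $(J_ix\lor J_kx)\land J_ix\approx J_ix$;
\item $x\lor J_kx\approx x$, for $k\in\{1,2\}$;
\item $J_0(x\lor y)\approx J_0x\land J_0y$;
\item $J_2(x\lor y)\approx(J_2x\land J_2y)\lor(J_2x\land J_2\neg y)\lor(J_2\neg x\land J_2y)$;
\item $J_0x\approx J_0y\ \&\ J_1x\approx J_1y\ \&\ J_2x\approx J_2y\ \Rightarrow\ x\approx y$.
\end{enumerate}
The \emph{internal reduct} of $\A$ is $\langle A,\lor,\land,\neg,0,1\rangle$.
\end{definition}

The basic example is the algebra $\WK$ on $\{0,\half,1\}$. Its operations $\neg,\land,\lor$ are Boolean on $\{0,1\}$ and return $\half$ as soon as one argument is $\half$, while $J_0,J_1,J_2$ are the characteristic functions of $0,\half,1$, respectively. We write $\two$ for its subalgebra on $\{0,1\}$.

A \emph{semilattice direct system} of Boolean algebras consists of a join-semilattice $I$ with least element $i_0$, pairwise disjoint and possibly trivial Boolean algebras $\A_i$ ($i\in I$), called \emph{fibers}, and homomorphisms $p_{ij}\colon\A_i\to\A_j$ ($i\le j$) with $p_{ii}=\mathrm{id}$ and $p_{jk}\circ p_{ij}=p_{ik}$. Its \emph{P\l onka sum} $\PL(\A_i)_{i\in I}$ has universe $\bigcup_iA_i$. The constants are those of $\A_{i_0}$, and negation is computed in each fiber. The meet or join of $x\in A_i$ and $y\in A_j$ is that of $p_{ik}(x)$ and $p_{jk}(y)$ in $\A_k$, where $k=i\lor j$. These sums are exactly the involutive bisemilattices \cite{PWK}, a fact that we shall not need.

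\begin{remark}\label{rem:unique}
Let $1_i$ be the top element of $\A_i$. For $x\in A_i$, the definition gives
\[
x\lor1=1_i,\qquad 1_i\land1_j=1_{i\lor j},\qquad p_{ij}(x)=x\land1_j\quad(i\le j).
\]
These formulas recover, in turn, the fibers, the semilattice and the homomorphisms. Hence a P\l onka sum of Boolean algebras determines its direct system, up to renaming the indices.
\end{remark}

\section{P\l onka sums of intervals}\label{sec:main}

Let $\B$ be a Boolean algebra, and let $E\subseteq B$ contain $1$ and be closed under $\land$. For $e\in E$, the interval $[0,e]$ is a Boolean algebra with complement $b\mapsto e\land\neg b$. For $f\le e$, the map $b\mapsto b\land f$ is a homomorphism $[0,e]\to[0,f]$. Disjoint copies $[0,e]\times\{e\}$ of the intervals thus form a semilattice direct system, indexed by $E$ with the reverse order. Its P\l onka sum has universe
\[
\{(b,e)\in B\times E: b\le e\},
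\]
constants $(0,1)$ and $(1,1)$, and operations
\begin{gather*}
(b,e)\land(c,f)=(b\land c,\ e\land f),\qquad \neg(b,e)=(e\land\neg b,\ e),\\
(b,e)\lor(c,f)=((b\lor c)\land e\land f,\ e\land f).
\end{gather*}
We denote by $\B[E]$ the expansion of this sum by
\[
J_2(b,e)=(b,1),\qquad J_1(b,e)=(\neg e,1),\qquad J_0(b,e)=(e\land\neg b,1).
\]
One may think of $(b,e)$ as a proposition which is defined on $e$ and true on $b$. The next two lemmas show that every Bochvar algebra has this form. The first one finds $\B$.

\begin{lemma}\label{lem:boolean}
Let $\A$ be a Bochvar algebra. Then $B=\{b\in A: b\lor\neg b=1\}$ is the universe of a Boolean subalgebra $\B$ of the internal reduct. It contains every element $J_kx$, and $J_1b=0$ and $J_2b=b$ for all $b\in B$.
\end{lemma}

\begin{proof}
By (B5)--(B7), $\neg$ is an involution exchanging $\lor$ with $\land$ and $0$ with $1$. So the duals of (B1)--(B4) and (B8) hold in $\A$. The set $B$ contains $0$ and is closed under $\neg$. For $b,c\in B$ we have $b\lor1=b\lor b\lor\neg b=1$, and likewise $c\lor1=1$. Therefore
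\begin{gather*}
(b\lor c)\lor\neg(b\lor c)=(b\lor c\lor\neg b)\land(b\lor c\lor\neg c)=(c\lor1)\land(b\lor1)=1,\\
b\lor(b\land c)=b\land(1\lor c)=b.
\end{gather*}
By the first line $B$ is closed under $\lor$, hence under $\land$. By the second line and its dual it is a lattice. This lattice is distributive and complemented by $\neg$, so it is Boolean. It contains each $J_kx$ by (B14).

Let $b\in B$. Applying (B16) to $b$ and to $\neg b$, and using (B12), we get
\[
J_1b,\ J_2b\le b\qquad\text{and}\qquad J_1b,\ J_0b\le\neg b.
\]
Thus $J_1b=0$, and (B13) gives $J_2b=\neg J_0b\ge b$. Hence $J_2b=b$.
\end{proof}

We write $Dx\coloneqq\neg J_1x$, to be read ``$x$ is defined''.

\begin{lemma}\label{lem:pairs}
Let $\A$ and $\B$ be as in Lemma~\ref{lem:boolean}. The set $E=\{Dx:x\in A\}$ contains $1$ and is closed under $\land$, and
\[
\eta(x)=(J_2x,Dx)
\]
is an isomorphism from $\A$ onto $\B[E]$, with $\eta(b)=(b,1)$ for $b\in B$.
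\end{lemma}

\begin{proof}
Axioms (B13) and (B12) give
\begin{equation}\label{eq:neg}
Dx=J_2x\lor J_0x,\qquad J_2\neg x=J_0x=Dx\land\neg J_2x,\qquad D\neg x=Dx.
\end{equation}
By (B12) and (B17),
\begin{equation}\label{eq:true}
J_2(x\land y)=J_0(\neg x\lor\neg y)=J_2x\land J_2y.
\end{equation}
Taking the join of (B17) and (B18), we see that $D(x\lor y)$ is the join of the four elements $J_kx\land J_ly$ with $k,l\in\{0,2\}$. By distributivity this is $Dx\land Dy$. Consequently
\begin{equation}\label{eq:def}
D(x\land y)=D(\neg x\lor\neg y)=Dx\land Dy.
\end{equation}
So $E$ is closed under $\land$. It contains $D1=1$, and $\eta$ maps into $\B[E]$ because $J_2x\le Dx$.

By \eqref{eq:neg}--\eqref{eq:def}, $\eta$ preserves $\neg$ and $\land$. It then preserves $\lor$, since $x\lor y=\neg(\neg x\land\neg y)$ in both algebras. By Lemma~\ref{lem:boolean}, $\eta(b)=(b,1)$ for $b\in B$. Thus $\eta$ preserves the constants, and $\eta(J_kx)=(J_kx,1)$, which equals $J_k\eta(x)$ by \eqref{eq:neg} and the definitions. In particular $\eta(x)$ determines all three $J_kx$, so $\eta$ is injective by (B19). Finally, if $b\in B$ and $b\le Dx$, then
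\[
\eta(b\land(x\lor1))=(b,1)\land(Dx,Dx)=(b,Dx),
\]
so $\eta$ is surjective.
\end{proof}

We can now read off \cite[Thm.~3.15]{BP}. We add to its statement item (3), which was noted in \cite{BPP} and is needed for the converse.

\begin{theorem}[P\l onka sum decomposition]\label{thm:main}
The internal reduct of a Bochvar algebra $\A$ is a P\l onka sum $\PL(\A_i)_{i\in I}$ of Boolean algebras, in which:
\begin{enumerate}
\item every $p_{ij}$ is surjective, and $p_{ij}$ is not injective when $i<j$;
\item for each $i\in I$ there is $a_i\in A_{i_0}$ such that $p_{i_0i}$ restricts to an isomorphism $[0,a_i]\to\A_i$, whose inverse is $J_2$; the $a_i$ are pairwise distinct, and $a_j<a_i$ when $i<j$;
\item $a_{i\lor j}=a_i\land a_j$ for all $i,j\in I$.
\end{enumerate}
The decomposition is unique up to isomorphism: the reduct determines the direct system, and every isomorphism between the internal reducts of two Bochvar algebras preserves $J_0,J_1,J_2$.
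\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pairs} we may assume that $\A=\B[E]$, identifying $b\in B$ with $(b,1)$. The internal reduct is a P\l onka sum by construction, and by Remark~\ref{rem:unique} it has no other decomposition. So there is a semilattice isomorphism $i\mapsto a_i$ from $\langle I,\lor,i_0\rangle$ onto $\langle E,\land,1\rangle$ such that
\[
A_i=[0,a_i]\times\{a_i\},\qquad p_{ij}(b,a_i)=(b\land a_j,a_j).
\]
This gives (3) and the last two assertions of (2). On $[0,a_i]$ the map $p_{i_0i}$ is $b\mapsto(b,a_i)$, an isomorphism with inverse $J_2$. The map $p_{ij}$ is surjective because it sends $(b,a_i)$ to $(b,a_j)$ whenever $b\le a_j$. If $i<j$, it identifies the distinct elements $(a_j,a_i)$ and $(a_i,a_i)$.

For the last claim, note that $(c,1)\land(b,e)=(b,e)$ if and only if $b\le c$. Hence
\begin{equation}\label{eq:min}
J_2x=\min\{c\in B: c\land x=x\}.
\end{equation}
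As $B$ and its order are defined in the internal reduct, isomorphisms of reducts preserve $J_2$. They then preserve $J_0$ and $J_1$, by (B12) and (B13).
\end{proof}

For the converse we use Stone's theorem: a Boolean algebra embeds into the power set of its set of ultrafilters, by $b\mapsto\{U:b\in U\}$ (see \cite{Koppelberg}).

\begin{lemma}\label{lem:stone}
Every algebra $\B[E]$ embeds into $(\WK)^X$, where $X$ is the set of ultrafilters of $\B$. In particular, $\B[E]$ is a Bochvar algebra.
\end{lemma}

\begin{proof}
Regard $\B$ as a field of subsets of $X$. Send $(b,e)$ to the function which is $1$ on $b$, $0$ on $e\setminus b$ and $\half$ outside $e$. This map is injective. A meet or join of two such functions differs from $\half$ exactly where both do, and there it is computed classically. Negation exchanges $b$ with $e\setminus b$, and $J_2,J_1,J_0$ yield the characteristic functions of $b$, $X\setminus e$, $e\setminus b$. These are the operations of $\B[E]$, and the constants also agree. Finally, (B1)--(B19) pass from $\WK$ to subalgebras of its powers.
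\end{proof}

\begin{theorem}\label{thm:converse}
A P\l onka sum $\PL(\A_i)_{i\in I}$ of Boolean algebras is the internal reduct of a Bochvar algebra if and only if there are pairwise distinct elements $a_i\in A_{i_0}$ such that, for all $i,j\in I$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p_{i_0i}$ restricts to an isomorphism $q_i\colon[0,a_i]\to\A_i$;
\item $a_{i\lor j}=a_i\land a_j$.
\end{enumerate}
The expansion is then unique, and for $x\in A_i$ it is given by
\[
J_2x=q_i^{-1}(x),\qquad J_0x=J_2\neg x,\qquad J_1x=\neg(J_2x\lor J_2\neg x).
\]
\end{theorem}

\begin{proof}
Necessity and uniqueness are part of Theorem~\ref{thm:main}. For sufficiency, let $\B=\A_{i_0}$ and $E=\{a_i:i\in I\}$. By (a), $a_{i_0}=1$. By (b), the bijection $i\mapsto a_i$ is then a semilattice isomorphism onto $\langle E,\land,1\rangle$. For $i\le j$ and $b\le a_i$ we have
\[
q_j(b\land a_j)=p_{i_0j}(b)\land1_j=p_{ij}(q_i(b)).
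\]
So the $q_i$ form an isomorphism of direct systems, and $(b,a_i)\mapsto q_i(b)$ is an isomorphism from the internal reduct of $\B[E]$ onto the given sum. It carries the operations $J_k$ of $\B[E]$ to those in the statement, and Lemma~\ref{lem:stone} concludes the proof.
\end{proof}

In \cite[Thm.~3.17]{BP} the converse is stated without (b). It is assumed instead that $a_j<a_i$ for $i<j$, that all $p_{ij}$ are surjective, and that $p_{i_0i}$ is not injective for $i\ne i_0$. We close the section by showing that these assumptions do not suffice.

\begin{example}\label{ex:converse}
Let $I=\{i_0,i,j,k\}$, where $i$ and $j$ are incomparable and $k=i\lor j$. For three distinct points $u,v,w$, put
\[
a_{i_0}=\{u,v,w\},\qquad a_i=\{u,v\},\qquad a_j=\{v,w\},\qquad a_k=\emptyset.
\]
Take as fibers disjoint copies of the power sets of these four sets, and let $p_{lm}(b)=b\cap a_m$ for $l\le m$. The $a_l$ are distinct, and (a) and all the assumptions just listed hold. In a Bochvar expansion of the sum, \eqref{eq:min} would force $J_21_l=a_l$ for every $l\in I$. But then \eqref{eq:true} would give
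\[
\emptyset=J_21_k=J_2(1_i\land1_j)=a_i\cap a_j=\{v\}.
\]
So the sum has no Bochvar expansion.
\end{example}

Whenever the formulas of Theorem~\ref{thm:converse} do define a Bochvar algebra, we have $a_i=J_21_i$, and (b) follows from \eqref{eq:true}. Theorem~\ref{thm:converse} therefore covers every case in which the published converse is true. Condition (b) has to be added to \cite[Cor.~3.18]{BP} as well. The equivalence of \cite{BPP} is unaffected, since the sums built from Bochvar systems satisfy (b).

\section{On subquasivarieties and amalgamation}\label{sec:app}

The generation theorem, stated in \cite{FG80,FG93} and used as a premise in \cite{BP}, is now a consequence of Lemmas~\ref{lem:pairs} and~\ref{lem:stone}.

\begin{corollary}
$\BCA=ISP(\WK)$.
\end{corollary}

Following \cite{BP}, let $\JBA$ and $\NBCA$ be the subquasivarieties of $\BCA$ defined by $x\land(x\lor y)\approx x$ and by $J_1x\approx1\Rightarrow y\approx1$, respectively. A non-trivial algebra $\B[E]$ lies in $\JBA$ exactly when $E=\{1\}$, and in $\NBCA$ exactly when $0\notin E$. In particular, $\JBA\subsetneq\NBCA\subsetneq\BCA$.

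\begin{corollary}[\cite{BP}]
$\BCA$ has exactly three non-trivial subquasivarieties: $\JBA$, $\NBCA$ and itself.
\end{corollary}

\begin{proof}
Let $\A=\B[E]$ be non-trivial, and embed it into $(\WK)^X$ as in Lemma~\ref{lem:stone}. If $E=\{1\}$, then $\A$ contains a copy of $\two$ and embeds into $\two^X$. If $0\in E$, then $(0,1),(0,0),(1,1)$ form a copy of $\WK$ in $\A$.

Otherwise, choose $e\in E\setminus\{1\}$. The elements of $\A$ with first coordinate in $\{0,e,\neg e,1\}$ and second coordinate in $\{e,1\}$ form a copy of $\WK\times\two$. Since $E$ is closed under meets and omits $0$, it is contained in some $U\in X$. The projection at $U$ then maps $\A$ into $\two$. Pairing it with each projection embeds $\A$ into $(\WK\times\two)^X$.

Thus $\A$ generates the same quasivariety as one of $\two$, $\WK\times\two$, $\WK$. These three quasivarieties form a chain. Every non-trivial subquasivariety is a union of some of them, and so is one of them.
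\end{proof}

A class has the \emph{amalgamation property} if, for all embeddings $f_m\colon\A_0\to\A_m$ ($m=1,2$) between its members, there are embeddings $g_m$ of $\A_m$ into a common member with $g_1\circ f_1=g_2\circ f_2$. Boolean algebras have this property (see \cite{Koppelberg}).

\begin{corollary}[\cite{BP}]
The amalgamation property holds in $\BCA$.
\end{corollary}

\begin{proof}
The $f_m$ restrict to embeddings $\B_0\to\B_m$ between the Boolean algebras of Lemma~\ref{lem:boolean}. Amalgamate these by embeddings $h_m\colon\B_m\to\C$. By Lemma~\ref{lem:pairs}, $g_m(x)=(h_m(J_2x),h_m(Dx))$ embeds $\A_m$ into the Bochvar algebra $\C[C]$. Since the $f_m$ commute with $J_2$ and $D$, we have $g_1\circ f_1=g_2\circ f_2$.
\end{proof}

The same property is claimed for $\NBCA$ in \cite{BP}, but it fails there.

\begin{example}
Let $\B$ be the four-element Boolean algebra on $\{0,e,\neg e,1\}$. Then $\B[\{1\}]$ is a subalgebra of both $\B[\{e,1\}]$ and $\B[\{\neg e,1\}]$, and all three algebras lie in $\NBCA$. In any Bochvar algebra amalgamating the two inclusions, let $x$ and $y$ be the images of $(e,e)$ and $(\neg e,\neg e)$. Then $Dx$ and $Dy$ are the images of the complementary elements $(e,1)$ and $(\neg e,1)$ of the common subalgebra. By \eqref{eq:def}, $D(x\land y)=0$, that is, $J_1(x\land y)=1$. As the amalgam is non-trivial, it does not belong to $\NBCA$.
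\end{example}

\begin{thebibliography}{99}

\bibitem{Bochvar}
D.~A. Bochvar, On a three-valued logical calculus and its application to the analysis of the paradoxes of the classical extended functional calculus (1938), English translation in \emph{History and Philosophy of Logic} 2 (1981), 87--112.

\bibitem{Ignorance}
S.~Bonzio, V.~Fano, P.~Graziani and M.~Pra Baldi, A logical modeling of severe ignorance, \emph{Journal of Philosophical Logic} 52 (2023), 1053--1080.

\bibitem{PWK}
S.~Bonzio, J.~Gil-F\'erez, F.~Paoli and L.~Peruzzi, On paraconsistent weak Kleene logic: axiomatisation and algebraic analysis, \emph{Studia Logica} 105 (2017), 253--297.

\bibitem{BPP}
S.~Bonzio, F.~Paoli and M.~Pra Baldi, Bochvar algebras: A categorical equivalence and the generated variety, \emph{Zeitschrift f\"ur Mathematische Logik und Grundlagen der Mathematik} 72 (2026), 321--337; arXiv:2412.14911.

\bibitem{BP}
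S.~Bonzio and M.~Pra Baldi, On the structure of Bochvar algebras, \emph{The Review of Symbolic Logic} 18 (2025), 273--299; arXiv:2305.05457.

\bibitem{BVZ}
S.~Bonzio, G.~Vergottini and N.~Zamperlin, Modal weak Kleene logics: algebraic semantics and J\'onsson-Tarski representation, arXiv:2611.09566 (2026).

\bibitem{FG80}
V.~Finn and R.~Grigolia, Bochvar's algebras and corresponding propositional calculi, \emph{Bulletin of the Section of Logic} 9 (1980), 39--45.

\bibitem{FG93}
V.~Finn and R.~Grigolia, Nonsense logics and their algebraic properties, \emph{Theoria} 59 (1993), 207--273.

\bibitem{Kalman}
J.~A. Kalman, Lattices with involution, \emph{Transactions of the American Mathematical Society} 87 (1958), 485--491.

\bibitem{Koppelberg}
S.~Koppelberg, \emph{Handbook of Boolean Algebras}, Vol.~1, North-Holland, 1989.

\bibitem{KB}
A.~Kumar and M.~Banerjee, Kleene algebras and logic: Boolean and rough set representations, 3-valued, rough and perp semantics, arXiv:1511.07165 (2015).

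\bibitem{Twist}
F.~Paoli, S.~Bonzio and M.~Pra Baldi, Bochvar algebras, P\l onka sums, and twist products, extended abstract, \emph{Logic, Algebra and Truth Degrees} (LATD), Siena, 2025.

\bibitem{Plonka}
J.~P\l onka, On a method of construction of abstract algebras, \emph{Fundamenta Mathematicae} 61 (1967), 183--189.

\end{thebibliography}

\end{document}
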